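\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\SST}{SST_{\A/\B}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\pf}{\noindent{\bfseries Proof. }}
\numberwithin{equation}{section}

\begin{document}
\title[Crystal bases and $\A/\B$-semistandard tableaux]
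{Crystal bases, global bases and $\A/\B$-semistandard tableaux for the
Lie superalgebra $\widehat{\gl}_{\infty|\infty}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwon expressed the characters of the irreducible modules $L_\lambda$ in
the Howe duality $(\widehat{\gl}_{\infty|\infty},\gl_n)$ in terms of
$\A/\B$-semistandard tableaux. He expected these tableaux to label a
basis of $L_\lambda$ and to form the crystal of a $q$-analogue of
$L_\lambda$. We prove both statements for arbitrary $\Z_2$-graded
alphabets. The $q$-analogue has an explicit monomial basis over
$\Z[q,q^{-1}]$, a crystal base and a global basis, all indexed by
tableaux. For $\widehat{\gl}_{\infty|\infty}$ and
$\widehat{\gl}_{\infty}$ we show that the crystal graph is unique, and we
classify its connected components. There are infinitely many of them
whenever $n\geq 2$.
\end{abstract}

\maketitle

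\section{Introduction}
Young tableaux describe an irreducible representation of $\gl_n$ at
three levels. They give its character, they label a basis, and they form
its crystal. For the infinite dimensional representations of Lie
superalgebras which arise from Howe duality \cite{H}, the first level is
much better understood than the other two.

Let $\F^n$ be the Fock space of $n$ pairs of free fermions and $n$ pairs
of free bosons. Cheng and Wang \cite{CW} decomposed it under
$\widehat{\gl}_{\infty|\infty}\oplus\gl_n$ as
\[
\F^n\simeq\bigoplus_{\lambda\in\Z_+^n}L_\lambda\otimes L_n(\lambda),
\]
and Cheng and Lam \cite{CL} computed ${\rm ch}L_\lambda$. The purely
bosonic analogue for $\widehat{\gl}_\infty$ is due to Kac and Radul
\cite{KR}. Kwon \cite{K08} attached to two linearly ordered
$\Z_2$-graded sets $\A$ and $\B$ a set $\SST(\lambda)$ of bitableaux. His
main theorem says that ${\rm ch}L_\lambda$ is the generating function of
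this set for suitable $\A$ and $\B$. He also gave a
Robinson-Schensted-Knuth (RSK) correspondence and a
Littlewood-Richardson (LR) rule. In \cite[Section 1 and Remark 5.5]{K08}
he asked for a basis of $L_\lambda$ indexed by $\SST(\lambda)$. He
expected a $q$-analogue of $L_\lambda$ with crystal graph
$\SST(\lambda)$, and an irreducible module for every pair of alphabets.

Parts of this program are known. For finite alphabets the irreducible
modules are those of \cite{CLZ}, and $q$-analogues were constructed in
\cite{WZ,KL}. If all letters are odd, the modules are integrable and
Kashiwara's theory \cite{Ka91} applies. If $\B=\emptyset$, the modules
are polynomial. Their crystal bases are due to Benkart, Kang and
Kashiwara \cite{BKK} for the standard Borel subalgebra and to Kwon and Yu
\cite{KY} for the others, and their connected components were studied in
\cite{K09}. Crystal bases have also been found for orthosymplectic Fock
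spaces \cite{K15}, for some $q$-oscillator modules of type $C$ \cite{KO},
and for the negative half of $U_q(\gl_{m|n})$ \cite{JKU}. Bases are known
for polynomial modules (see \cite{Mo}) and for classical modules of
covariants (see \cite{EH}). To our knowledge, no crystal base or global
basis has been obtained for general $\A$ and $\B$, or for the modules
$L_\lambda$ of Cheng-Wang and Kac-Radul.

In this paper we carry out the program for all $\A$, $\B$ and $\lambda$.
We define a $\Z[q,q^{-1}]$-module by generators and straightening
relations. We prove that it is free on the monomials which record the
rows of the tableaux, and that it specializes to $L_\lambda$ (Theorem
\ref{basis}). Over $\Q(q)$ it is an irreducible highest weight module of
a quantum superalgebra (Theorem \ref{qanalogue}). It has a crystal base
with crystal $\SST(\lambda)$, on which the operators act by an explicit
rule (Theorem \ref{crystal}), and it has a global basis (Theorem
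\ref{global}). The RSK correspondence and the LR rule lift to
isomorphisms of crystals and to a filtration over $\Z[q,q^{-1}]$
(Theorem \ref{LR}). Kwon's character formula is recovered by counting
basis vectors.

One may then ask for the rest of Kashiwara's theory, namely that the
crystal be unique and connected. We settle both questions for
$\widehat{\gl}_{\infty|\infty}$ and $\widehat{\gl}_\infty$. All crystal
bases have the same crystal graph, and this graph is connected only if
$n=1$ (Corollary \ref{final}). Its components are classified in Theorems
\ref{supercomp} and \ref{evencomp}. For other alphabets we prove
uniqueness only under a combinatorial condition (Theorem \ref{unique}).

Our method is to use the canonical basis for $U_q(\gl_n)$, which is
available for all $\A$ and $\B$, and to show that the superalgebra
respects it. Several ingredients are borrowed. The $q$-oscillators go back
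to Hayashi \cite{Ha}, and the presentation is modelled on that of Weyl
modules in \cite{ABW}. In the even polynomial case, canonical bases were
combined with Howe duality in \cite{Br}, and commuting crystal structures
on matrices are treated in \cite{vL}.

Section 2 fixes notation and recalls the facts on based modules that we
need. Section 3 constructs the modules and their monomial bases. Section
4 treats crystal bases and global bases. Section 5 is devoted to
$\widehat{\gl}_{\infty|\infty}$ and $\widehat{\gl}_\infty$.

\section{Preliminaries}
Let $\A$ and $\B$ be at most countable, linearly ordered, $\Z_2$-graded
sets. Let $I=\B\sqcup\A$, ordered so that $\B$ comes first \emph{with its
order reversed}. For a letter $i\in I$, put $p_i=1$ if $i$ is even (of
degree $0$) and $p_i=-1$ if it is odd. Put $s_i=1$ for $i\in\A$ and
$s_i=-1$ for $i\in\B$. We write $R=\Z[q,q^{-1}]$ and
$[r]=(q^r-q^{-r})/(q-q^{-1})$, and $X^{(r)}=X^r/[r]!$. Let
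$\bO\subset\Q(q)$ be the ring of functions regular at $q=0$. Let $\Z_+^n$
be the set of weakly decreasing sequences of $n$ integers.

\subsection{Semistandard tableaux}
In a semistandard tableau, rows and columns weakly increase, each even
letter fills a horizontal strip, and each odd letter fills a vertical
strip.

\begin{df}[{\cite[Definition 3.11]{K08}}]{\rm
An \emph{$\A/\B$-semistandard tableau of shape} $\lambda\in\Z_+^n$ is a
pair $T=(T^+,T^-)$ of semistandard tableaux, with letters in $\A$ and
$\B$ respectively, of shapes $(\lambda+(d^n))/\mu$ and $(d^n)/\mu$ for
some $d\geq0$ and some partition $\mu$. Pairs which differ by a
horizontal translation are identified. The set of these tableaux is
$\SST(\lambda)$.}
\end{df}

A \emph{configuration} is a finitely supported array
$\m=(m_{ik})_{i\in I,\,1\le k\le n}$ of non-negative integers with
$m_{ik}\le1$ for odd $i$. We read $m_{ik}$ as the number of letters $i$ in
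row $k$. Put $\m_i=(m_{i1},\dots,m_{in})$, $|\m_i|=\sum_km_{ik}$, and
\[
{\rm wt}(\m)=\sum_is_i|\m_i|\,\delta_i,\qquad
{\rm sh}(\m)=\sum_is_i\m_i\in\Z^n,
\]
where the $\delta_i$ are formal symbols. A tableau $T$ has a configuration
$\m(T)$, and we put ${\rm wt}(T)={\rm wt}(\m(T))$.

\begin{lem}\label{chain}
The map $T\mapsto\m(T)$ is a bijection from $\SST(\lambda)$ onto the set
of configurations with ${\rm sh}(\m)=\lambda$ and the following property.
For each $i$, the sequences $\sum_{j<i}s_j\m_j$ and $\sum_{j\le i}s_j\m_j$
lie in $\Z^n_+$, and they differ by a horizontal strip if $i$ is even.
\end{lem}
\pf Start from $(d^n)$, remove the letters of $T^-$ from largest to
smallest, and then add those of $T^+$ from smallest to largest. The
intermediate shapes are the partial sums plus $(d^n)$. So the statement is
the usual description of semistandard tableaux as chains of shapes. \qed

\subsection{Based modules}
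Let $U=U_q(\gl_n)$, with generators $e_k,f_k,q^h$, simple roots
$\alpha_k$, $t_k=q^{\alpha_k^\vee}$, and
\[
\Delta(e_k)=e_k\otimes t_k^{-1}+1\otimes e_k,\qquad
\Delta(f_k)=f_k\otimes1+t_k\otimes f_k .
\]
Let $V(\lambda)$ be the simple module of highest weight
$\lambda\in\Z_+^n$. Let $M$ be a tensor product of finitely many such
modules. Let $\{\ket b\}$ be the product of their lower global bases, and
$M_R$ its $R$-span. We use the following results of \cite{Ka91} and
\cite[27.1.7, 27.1.8, 27.3]{Lu}. In \cite{Lu} one has $v=q^{-1}$, and the
tensor factors are in the opposite order.

\begin{itemize}
\item[(B1)] The $\ket b$ define a crystal base, with operators
$\tilde e_k,\tilde f_k$ and functions $\varepsilon_k$. An element
$b_1\otimes b_2$ is highest if and only if $b_1$ is highest and
$\varepsilon_k(b_2)\le\langle{\rm wt}\,b_1,\alpha_k^\vee\rangle$ for all
$k$.
\item[(B2)] $M$ has a bar involution $\psi$ commuting with all $e_k$ and
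$f_k$. On a simple factor it fixes the global basis. On a product of two
modules it is $\Theta\circ(\psi\otimes\psi)$, where
$\Theta=1+\sum_{\beta>0}\Theta_\beta$ and
$\Theta_\beta\in U^+_\beta\otimes U^-_{-\beta}$. It does not depend on the
bracketing.
\item[(B3)] There are $\psi$-fixed vectors
$G(b)\in\ket b+\sum_{b'<b}q\Z[q]\ket{b'}$, for a suitable partial order,
which make $M$ a based module.
\item[(B4)] In a based module, let $M[\geq\lambda]$ and $M[>\lambda]$ be
the sums of the isotypic components of highest weight $\geq\lambda$ and
$>\lambda$. They are spanned by subsets of the basis, and
$M[\geq\lambda]/M[>\lambda]$ is isomorphic, as a based module, to a direct
sum of copies of $V(\lambda)$.
\end{itemize}

\begin{lem}\label{image}
For each $k$, the module $\sum_{r\geq1}f_k^{(r)}M_R$ is the $R$-span of
the $G(b)$ with $\varepsilon_k(b)>0$.
\end{lem}
\pf Regard $M$ as a based module for the $k$th copy of
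$U_q(\mathfrak{sl}_2)$, and fix a weight $j\in\Z$. By (B4), the $G(b)$ of
weight $j$ with $\varepsilon_k(b)>0$ span $M_R\cap M[>j]_j$. This contains
every vector of weight $j$ in $f_k^{(r)}M_R$. Conversely, let $b$ lie on a
string of highest weight $l$, with $\varepsilon_k(b)=r>0$. By (B4),
$G(b)-f_k^{(r)}G(\tilde e_k^rb)\in M_R\cap M[>l]_j$. Descending induction
on $l$ finishes the proof. \qed

\subsection{Quantum superalgebras}
Let $\gl_I$ be the Lie superalgebra of finitary matrices indexed by $I$.
Whenever we speak of its simple roots or its quantum group, we assume that
\begin{equation}\label{interval}
I\text{ is an interval of }\Z,\qquad \A=I\cap\Z_{>0},\qquad
\B=I\cap\Z_{\le0}.
\end{equation}
This can always be arranged by reordering $\A$ and $\B$, which changes
neither $\gl_I$ nor the generating function of $\SST(\lambda)$
\cite[Section 3.3]{K08}. A \emph{node} is an $i$ with $i,i+1\in I$.

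The superalgebra $U_q(\gl_I)$ has commuting even generators $q^{\pm D_j}$
$(j\in I)$, and generators $E_i,F_i$ for each node, which are odd exactly
when $p_i\ne p_{i+1}$. Put $H_i=p_iD_i-p_{i+1}D_{i+1}$. The relations say
that $E_i$ and $F_i$ have weights $\pm(\delta_i-\delta_{i+1})$, that
\begin{equation}\label{EF}
[E_i,F_j]=\delta_{ij}\,p_i\,[H_i]\qquad\text{(supercommutator)},
\end{equation}
and that the Serre relations of \cite{Y} hold. The algebra has a
triangular decomposition \cite{Y}. Its coproduct is
$\Delta(E_i)=E_i\otimes q^{-H_i}+1\otimes E_i$ and
$\Delta(F_i)=F_i\otimes1+q^{H_i}\otimes F_i$.

We divide the nodes into four types and define Kashiwara operators for
each. In types (a) and (b) our modules are integrable for the node $i$,
and $u$ denotes a weight vector with $E_iu=0$.
\begin{itemize}
\item[(a)] The letters $i,i+1$ are even and $i\neq0$. Put
$\tF_iF_i^{(r)}u=F_i^{(r+1)}u$ and $\tE_iF_i^{(r)}u=F_i^{(r-1)}u$.
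\item[(b)] The letters $i,i+1$ are odd. If $q^{-H_i}u=q^lu$, put
$\tF_iF_i^{(r)}u=q^{l-2r-1}F_i^{(r+1)}u$ and
$\tE_iF_i^{(r)}u=q^{2r-l-1}F_i^{(r-1)}u$.
\item[(c)] Either $i>0$ and $(p_i,p_{i+1})=(1,-1)$, or $i<0$ and
$(p_i,p_{i+1})=(-1,1)$. Put $\tF_i=F_i$ and $\tE_i=q^{H_i-1}E_i$.
\item[(d)] All other nodes. Put $\tE_i=E_i$ and $\tF_i=F_iq^{-H_i-1}$.
\end{itemize}
Types (a) and (b) are Kashiwara's lower and upper operators. Type (c), and
its mirror image (d) at an odd node, follow \cite{BKK}. The remaining case
is the node $0$ between two even letters, where $F_0$ acts freely. There
our normalization is analogous to that of \cite{KO}; see Remark
\ref{normal}.

\begin{df}{\rm
A \emph{crystal base} of a weight module is a pair $(\cL,\cB)$ with the
following properties. First, $\cL$ is a weight graded $\bO$-lattice stable
under all $\tE_i,\tF_i$, and $\cB$ is a basis of $\cL/q\cL$ consisting of
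weight vectors. Second, $\tE_i$ and $\tF_i$ map $\cB$ into
$\pm\cB\cup\{0\}$. Third, $\tF_ib=\pm b'$ if and only if $\tE_ib'=\pm b$.
As in \cite{BKK}, signs are ignored in the crystal graph.}
\end{df}

\section{Fock space and tableau bases}
\subsection{$q$-oscillators}
Let $\F_R$ be the free $R$-module with basis $\ket\m$ indexed by the
configurations, and let $\F=\Q(q)\otimes_R\F_R$. For a \emph{site}
$(i,k)$, define
\begin{gather*}
N_{ik}\ket\m=m_{ik}\ket\m,\qquad
a_{ik}\ket\m=\sigma\ket{\m-\mathbf e_{ik}},\\
a^\dagger_{ik}\ket\m=\sigma\,[m_{ik}+1]\,\ket{\m+\mathbf e_{ik}} .
\end{gather*}
An array which is not a configuration gives $0$. The sign $\sigma$ is $1$
for even $i$. For odd $i$, it is $-1$ raised to the number of odd letters
of $\m$ at sites preceding $(i,k)$ lexicographically. Put
\[
(x_{ik},\partial_{ik},D_{ik})=
\begin{cases}
(a_{ik}^\dagger,\ a_{ik},\ N_{ik}),& i\in\A,\\
((-1)^{k+1}p_ia_{ik},\ (-1)^ka^\dagger_{ik},\ -N_{ik}-p_i),& i\in\B.
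\end{cases}
\]
Operators at different sites supercommute. At a single site, in both
cases,
\begin{equation}\label{osc}
x\partial=[D],\quad \partial x=[1+p_iD],\quad Dx=x(D+1),\quad
D\partial=\partial(D-1).
\end{equation}
If $i$ is odd, then also $x^2=\partial^2=0$, and $D$ takes only the values
$0$ and $1$.

Put $h_{jk}=D_{jk}-D_{j,k+1}$. Let $\ket\m$ have $\gl_n$-weight
${\rm sh}(\m)$, and set
\begin{equation}\label{ef}
e_k=\sum_ix_{ik}\partial_{i,k+1}\,q^{-\sum_{j>i}h_{jk}},\qquad
f_k=\sum_iq^{\sum_{j<i}h_{jk}}\,x_{i,k+1}\partial_{ik}.
\end{equation}
The operator $x_{ik}\partial_{i,k+1}$ equals $a^\dagger_{ik}a_{i,k+1}$ for
$i\in\A$ and $a_{i,k+1}^\dagger a_{ik}$ for $i\in\B$, and similarly for
$x_{i,k+1}\partial_{ik}$. So the configurations consisting of $d$ copies
of one letter $i$ span a simple $U$-module, of which they form the lower
global basis. It is the $d$th symmetric power ($i$ even) or exterior power
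($i$ odd) of the vector representation ($i\in\A$) or of its dual
($i\in\B$). By \eqref{ef}, $\F$ is a direct sum of finite tensor products
of these modules, taken in the order of $I$. Thus (B1)--(B4) apply to
$\F$. They give an involution $\psi$, a basis $\{G(\m)\}$, and a
$\gl_n$-crystal structure on the configurations.

\begin{lem}\label{highest}
The highest elements of weight $\lambda$ in this $\gl_n$-crystal are the
$\m(T)$ with $T\in\SST(\lambda)$.
\end{lem}
\pf For even $i$, the number $\varepsilon_k(\m_i)$ is $m_{i,k+1}$ if
$i\in\A$, and $m_{ik}$ if $i\in\B$. For odd $i$, it is $1$ if
$s_i(m_{ik}-m_{i,k+1})=-1$, and $0$ otherwise. Let $\nu\in\Z_+^n$. The
inequalities $\varepsilon_k(\m_i)\le\nu_k-\nu_{k+1}$ therefore say that
$\nu+s_i\m_i\in\Z_+^n$ and, for even $i$, that it differs from $\nu$ by a
horizontal strip. Now use (B1) and Lemma \ref{chain}. \qed

\subsection{The monomial basis}
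Write $\F_{R,\nu}$ for the span of the $\ket\m$ with ${\rm sh}(\m)=\nu$.
For $\lambda\in\Z_+^n$, define
\begin{equation}\label{presentation}
L_R(\lambda)=\F_{R,\lambda}\Big/\sum_{k=1}^{n-1}\sum_{r\geq1}
f_k^{(r)}\F_{R,\lambda+r\alpha_k},\qquad
L_q(\lambda)=\Q(q)\otimes_RL_R(\lambda).
\end{equation}
Each relation shuffles letters between two adjacent rows. For
$T\in\SST(\lambda)$, let $v_T$ and $G(T)$ be the classes of $\ket{\m(T)}$
and $G(\m(T))$.

At $q=1$, the space $\F_\C=\C\otimes_R\F_R$ is a polynomial superalgebra,
and $\ket\m$ is a monomial in divided powers. The operators
$\sum_kx_{ik}\partial_{jk}$ define an action of $\gl_I$ which commutes
with $\gl_n$. Put $L_\lambda={\rm Hom}_{\gl_n}(L_n(\lambda),\F_\C)$, where
$L_n(\lambda)$ is the simple $\gl_n$-module of highest weight $\lambda$.
For finite $I$, Howe duality says that $L_\lambda$ is an irreducible
$\gl_I$-module or zero (\cite{H}, \cite[Section 3]{CLZ}). The same follows
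for every $I$, since $\gl_I$ and $L_\lambda$ are the directed unions of the
corresponding objects for the finite subsets of $I$.

\begin{thm}\label{basis}
Let $\A$ and $\B$ be arbitrary, and let $\lambda\in\Z_+^n$.
\begin{itemize}
\item[(1)] Each of $\{v_T\}$ and $\{G(T)\}$, for $T\in\SST(\lambda)$, is
an $R$-basis of $L_R(\lambda)$. The transition matrix is unitriangular,
with off-diagonal entries in $q\Z[q]$.
\item[(2)] The specialization of $L_R(\lambda)$ at $q=1$ over $\C$ is
$L_\lambda$. In particular, the monomials $v_T$ form a weight basis of
$L_\lambda$.
\end{itemize}
\end{thm}
\pf By Lemmas \ref{image} and \ref{highest}, the relations in
\eqref{presentation} span the same $R$-module as the $G(\m)$ with
${\rm sh}(\m)=\lambda$ and $\m$ not of the form $\m(T)$. So the $G(T)$
form a basis. Inverting (B3) gives
$\ket\m\in G(\m)+\sum_{\m'<\m}q\Z[q]G(\m')$, and (1) follows.

Cokernels commute with base change. So the specialization is the
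$\lambda$-weight space of $\F_\C/\sum_kf_k\F_\C$. This is $L_\lambda$,
because $\F_\C$ is a direct sum of finite dimensional simple
$\gl_n$-modules. \qed

\subsection{The $q$-analogue}
From now on we assume \eqref{interval} and $\SST(\lambda)\neq\emptyset$.
Put $H_{ik}=p_iD_{ik}-p_{i+1}D_{i+1,k}$ and $D_j=\sum_kD_{jk}$, and set
\begin{equation}\label{EFdef}
E_i=\sum_kx_{ik}\partial_{i+1,k}\,q^{-\sum_{l>k}H_{il}},\qquad
F_i=\sum_kq^{\sum_{l<k}H_{il}}\,x_{i+1,k}\partial_{ik}.
\end{equation}
These operators preserve $\F_R$. For $n=1$, relation \eqref{EF} follows
from \eqref{osc} and the identity $[u][v+1]-[v][u+1]=[u-v]$. For general
$n$, formula \eqref{EFdef} is the action on the $n$th tensor power of the
case $n=1$, after rescaling basis vectors by signs. So \eqref{EF} holds on
$\F$.

\begin{lem}\label{commute}
The operators $E_i$, $F_i$ and $q^{D_j}$ commute with $U$.
\end{lem}
\pf Only the commutation of $E_i,F_i$ with $e_k,f_k$ needs proof. Number
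the sites $(i,k)$, $(i,k+1)$, $(i+1,k)$, $(i+1,k+1)$ by $1,2,3,4$, and put
$p=p_i$, $p'=p_{i+1}$. The terms of \eqref{EFdef} for rows other than
$k,k+1$ commute with $e_k$ and $f_k$, since $H_{ik}+H_{i,k+1}$ does.
Likewise, the terms of \eqref{ef} for letters other than $i,i+1$ commute
with $E_i$ and $F_i$. After removing common factors, we are left with
\begin{align*}
f&=x_2\partial_1+P,&P&=q^{D_1-D_2}x_4\partial_3,\\
e&=S+x_3\partial_4,&S&=q^{D_4-D_3}x_1\partial_2,\\
F&=x_3\partial_1+Q,&Q&=q^{pD_1-p'D_3}x_4\partial_2,
\end{align*}
and $E=q^{p'D_4-pD_2}x_1\partial_3+x_2\partial_4$.

The pairs $(x_2\partial_1,x_3\partial_1)$, $(P,Q)$,
$(x_3\partial_4,x_3\partial_1)$ and $(S,Q)$ commute. Indeed, if the
repeated oscillator is odd, then both products vanish, and if it is even,
then both products have the same power of $q$. For the other pairs,
\eqref{osc} and the identity $q^{\pm1}[u+1]-[u]=q^{\pm(u+1)}$ give
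\begin{align*}
[x_2\partial_1,Q]&=-q^{pD_1-D_2-p'D_3}x_4\partial_1,\\
[P,x_3\partial_1]&=q^{D_1-D_2-p'D_3}x_4\partial_1,\\
[S,x_3\partial_1]&=-q^{pD_1+D_4+(1-D_3)}x_3\partial_2,\\
[x_3\partial_4,Q]&=q^{pD_1+D_4+p'(1-D_3)}x_3\partial_2 .
\end{align*}
If $p=-1$, then $D_1=0$ on the image of $\partial_1$. If $p'=-1$, then
$D_3=1$ on the image of $x_3$. So the first two expressions cancel, and so
do the last two. Hence $F$ commutes with $f$ and $e$.

The relabelling $1\leftrightarrow4$, $2\leftrightarrow3$,
$p\leftrightarrow p'$ preserves the relations used, and interchanges
$e\leftrightarrow f$ and $E\leftrightarrow F$. So $E$ also commutes with
$e$ and $f$. \qed\vskip 3mm

The \emph{energy} of a configuration is $\sum_i|i-\frac12|\,|\m_i|\ge0$.
It depends only on the weight, and every $E_i$ lowers it by $1$.

\begin{thm}\label{qanalogue}
Formula \eqref{EFdef} makes $L_q(\lambda)$ an irreducible highest weight
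$U_q(\gl_I)$-module with classical limit $L_\lambda$. Moreover,
$\F\simeq\bigoplus_\lambda L_q(\lambda)\otimes V(\lambda)$.
\end{thm}
\pf By Lemma \ref{commute}, the operators act on $L_R(\lambda)$, and
$L_q(\lambda)$ is the multiplicity space of $V(\lambda)$ in $\F$. This
gives the decomposition.

Let $M\ne0$ be a subspace of $L_q(\lambda)$ stable under the generators.
It is the sum of its weight spaces, which are finite dimensional.
Intersect $M$ with $\Q[q]_{(q-1)}\otimes_RL_R(\lambda)$, reduce modulo
$q-1$, and extend scalars to $\C$. The result is a $\gl_I$-submodule of
$L_\lambda$ with the same character as $M$. It is all of $L_\lambda$, so
$M=L_q(\lambda)$.

A weight vector of least energy is killed by all $E_i$. Hence
$L_q(\lambda)$ is an irreducible highest weight module for the algebra
defined without the Serre relations. Such a module is determined by its
highest weight. The irreducible $U_q(\gl_I)$-module of that highest weight
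is one of them, so the Serre relations hold on $L_q(\lambda)$. \qed

\begin{ex}{\rm
Let $n=2$ and $\lambda=(0,0)$, and suppose that the letters $0$ and $1$
are even. Let $y_k$ be the class of the configuration with one $0$ and one
$1$, both in row $k$. Only $y_2$ comes from a tableau. The straightening
relation is $y_1+qy_2=0$. For the empty tableau we get
$F_0v_\emptyset=-y_1+q^{-1}y_2=[2]y_2$, and hence
$\tF_0v_\emptyset=(1+q^2)y_2$.}
\end{ex}

\section{Crystal bases and global bases}
\subsection{The crystal of tableaux}
Fix a node $i$. The \emph{lowering move} in a row replaces a letter $i$ by
$i+1$ if $i>0$, and replaces a letter $i+1$ by $i$ if $i<0$. If $i=0$, it
inserts one letter $0$ and one letter $1$. The \emph{raising move} is its
inverse. A move is \emph{possible} if the result is a configuration. A row
is \emph{active} if at least one of the two moves is possible in it.

\begin{df}\label{rule}{\rm
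For a configuration $\m$, define $\tF_i\m$ by one lowering move and
$\tE_i\m$ by one raising move, in the row chosen as follows.
\begin{itemize}
\item[(a),(b)] Attach to each row the word $-^r+^{r'}$, where $r$ and $r'$
are the numbers of successive raising and lowering moves possible in it.
Concatenate these words in the order $1,\dots,n$ for type (a), and
$n,\dots,1$ for type (b). Delete adjacent pairs $+-$ as long as there are
any. For $\tF_i$, choose the row of the leftmost remaining $+$. For
$\tE_i$, choose the row of the rightmost remaining $-$.
\item[(c)] Choose the first active row.
\item[(d)] Choose the last active row.
\end{itemize}
The result is $0$ if there is no such row, or if the move is not possible
there.}
\end{df}

Let $\cL=\bigoplus_\m\bO\ket\m$, and put
$\varphi_i(\m)=\sup\{r\,|\,\tF_i^r\m\neq0\}$.

\begin{prop}\label{fock}
The lattice $\cL$ and the residues of the $\ket\m$ form a crystal base of
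the $U_q(\gl_I)$-module $\F$. Modulo $q\cL$,
\[
\tE_i\ket\m\equiv\pm\ket{\tE_i\m},\qquad
\tF_i\ket\m\equiv\pm\ket{\tF_i\m}.
\]
Each sign depends only on the operator, on ${\rm wt}(\m)$ and on
$\varphi_i(\m)$.
\end{prop}
\pf Put $E^{[k]}=x_{ik}\partial_{i+1,k}$ and
$F^{[k]}=x_{i+1,k}\partial_{ik}$. Up to a coefficient, these perform the
raising and lowering moves in row $k$. We have
\begin{equation}\label{Hik}
H_{ik}=\begin{cases}
s_i(p_iN_{ik}-p_{i+1}N_{i+1,k}),& i\neq0,\\
-p_0N_{0k}-p_1N_{1k}-1,& i=0.
\end{cases}
\end{equation}

\noindent\textsc{Case 1.} Suppose that $i$ has type (a). With respect to
$s_iE^{[k]}$ and $s_iF^{[k]}$, the states of row $k$ form the lower global
basis of a sum of simple $U_q(\mathfrak{sl}_2)$-modules. Formula
\eqref{EFdef} is the lower coproduct. So the claim is Kashiwara's tensor
product rule \cite{Ka91}, and the sign is $s_i$.\vskip 2mm

\noindent\textsc{Case 2.} Suppose that $i$ has type (b). Put $t=q^{-H_i}$.
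Then $E_i,F_i,t$ satisfy the relations of $U_q(\mathfrak{sl}_2)$, and each
row is a sum of modules of dimension $1$ or $2$. When the rows are read in
the order $n,\dots,1$, the coproduct becomes
\[
E\mapsto E\otimes1+t\otimes E,\qquad F\mapsto F\otimes t^{-1}+1\otimes F.
\]
This is the upper coproduct. The tensor product rule for upper crystal
bases \cite{Ka90} shows that $\cL$ is stable, and that
$\tF_i\ket\m\equiv F^{[k]}\ket\m$ for the row $k$ of Definition
\ref{rule}. It also shows that $\tE_i$ is inverse to $\tF_i$.

We count the odd letters between the sites $(i,k)$ and $(i+1,k)$, and
include the factor $(-1)^k$ if $i=0$. This shows that the sign of
$F^{[k]}\ket\m$ is a function of ${\rm wt}(\m)$ times
$(-1)^{\sum_{l<k}H_{il}}$. The exponent has the parity of the number of
symbols to the right of the chosen $+$. That is the parity of
$\varphi_i(\m)-1$.\vskip 2mm

\noindent\textsc{Case 3.} Suppose that $i$ has type (c) or (d). By
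\eqref{Hik}, $H_{ik}\ge0$ in type (c), and $H_{ik}\le0$ in type (d). Put
$c_k=|H_{ik}|$. Then $c_k\neq0$ exactly when row $k$ is active. From
\eqref{EFdef} we obtain
\begin{align*}
\text{(c)}\quad\tF_i&=\sum_kq^{\sum_{l<k}c_l}F^{[k]},&
\tE_i&=\sum_kq^{\sum_{l<k}c_l}E^{[k]}q^{c_k-1},\\
\text{(d)}\quad\tE_i&=\sum_kq^{\sum_{l>k}c_l}E^{[k]},&
\tF_i&=\sum_kq^{\sum_{l>k}c_l}F^{[k]}q^{c_k-1}.
\end{align*}
The operator $F^{[k]}$ in (c), and $E^{[k]}$ in (d), creates no even
letter. So it performs its move with coefficient $\pm1$. At an odd node
the opposite move has coefficient $\pm[c_k]$. At the even node of type (d)
it has coefficient $\pm[m_{0k}+1][m_{1k}+1]$, and $c_k-1=m_{0k}+m_{1k}$.
Since $q^r[r+1]\in1+q\Z[q]$, multiplication by $q^{c_k-1}$ turns each of
these coefficients into an element of $\pm1+q\Z[q]$.

Hence $\cL$ is stable. Modulo $q$, only the first active row contributes
in (c), and only the last in (d). A move leaves its row active, so $\tE_i$
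and $\tF_i$ are inverse to each other up to sign.

It remains to check the signs. At the even node we always have $k=n$, and
the signs are constant. At an odd node, let $j\in\{i,i+1\}$ be the odd
letter. Up to a function of the weight, the sign is
$(-1)^{\sum_{l<k}m_{jl}}$, multiplied by $(-1)^k$ if $i=0$. In type (c)
the sum is $0$. In type (d) it equals $|\m_j|-m_{jk}-\sum_{l>k}m_{jl}$.
Here $m_{jk}$ is determined by the move. The last sum runs over inactive
rows, so it is $0$ if $i\ne0$, and $n-k$ if $i=0$. In each case the sign
depends only on the weight. \qed\vskip 3mm

Let $\cL(\lambda)=\bigoplus_T\bO v_T$, and let $\cB(\lambda)$ be the set
of residues of the $v_T$.

\begin{thm}\label{crystal}
The operators of Definition \ref{rule} preserve
$\SST(\lambda)\cup\{0\}$. The pair $(\cL(\lambda),\cB(\lambda))$ is a
crystal base of $L_q(\lambda)$, and its crystal is $\SST(\lambda)$ with
these operators.
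\end{thm}
\pf By Lemma \ref{commute}, the elements of $U$ are endomorphisms of the
$U_q(\gl_I)$-module $\F$. So they commute with $\tE_i$ and $\tF_i$. Hence
$\tE_i$ and $\tF_i$ commute with $\tilde e_k$ and $\tilde f_k$. By Lemma
\ref{highest} and Proposition \ref{fock}, they preserve
$\SST(\lambda)\cup\{0\}$.

The projection from the $\lambda$-weight space of $\F$ onto $L_q(\lambda)$
commutes with $\tE_i$ and $\tF_i$. It sends $G(\m(T))$ to $G(T)$, and all
other $G(\m)$ to $0$. The $G(\m)$ form an $\bO$-basis of $\cL$, and the
$G(T)$ form one of $\cL(\lambda)$. Moreover $G(\m)\equiv\ket\m$ and
$G(T)\equiv v_T$ modulo $q$. The theorem now follows from Proposition
\ref{fock}. \qed

\begin{rem}\label{normal}{\rm
The operators of type (a) cannot be used at the even node of type (d).
Take all letters even, $n=1$, $\lambda=(1)$ and $0,1,2\in I$. For the
highest weight vector $v$, they would give
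$\tF_1\tF_0v=\pm[2]\,\tF_0\tF_1v$. Each step is undone by the
corresponding $\tE_i$. So both $\tF_1\tF_0v$ and $\tF_0\tF_1v$ would
generate the same rank one weight space of a crystal lattice. This is
impossible, as $[2]$ is not a unit of $\bO$.}
\end{rem}

\subsection{The global basis}
The involution $\psi$ was defined using only $U_q(\gl_n)$. We now show
that it is also a bar involution for $U_q(\gl_I)$.

\begin{lem}\label{bar}
The involution $\psi$ commutes with $E_i$ and $F_i$.
\end{lem}
\pf If a $U$-linear map $\phi$ commutes with $\psi$, then so does
$1\otimes\phi\otimes1$, by (B2). We may therefore assume that
$I=\{i,i+1\}$. Then $F_i$ is a sum of $U$-linear maps
$\phi:M\otimes N\to M'\otimes N'$, where $M,M'$ are simple modules for the
letter $i$, and $N,N'$ are simple modules for the letter $i+1$. Let
$u_+\in M$ and $v'_+\in N'$ be the highest basis vectors. Let
$\pi:M'\otimes N'\to M'$ take the coefficient of $v_+'$.

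We claim that a $U$-linear map $\chi:M\otimes N\to M'\otimes N'$ with
$\pi\chi(u_+\otimes N)=0$ is zero. We have
$M\otimes N=U^-(u_+\otimes N)$, and $\ker\pi$ is stable under $U^-$. So
the image of $\chi$ lies in $\ker\pi$. But a non-zero highest weight
vector $w$ has $\pi(w)\ne0$, as one sees from the terms of $w$ whose second
factor has maximal weight. This proves the claim.

By the form of $\Theta$, the involution $\psi$ fixes $u_+\otimes v$ for
every basis vector $v$, and $\pi\psi=\psi\pi$. Apply the claim to
$\chi=\phi-\psi\phi\psi$. It remains to show that the coefficient of
$u'\otimes v'_+$ in $F_i(u_+\otimes v)$ is bar invariant, for all basis
vectors $u'$ and $v$. This coefficient comes from a single term $k$ of
\eqref{EFdef}. It is $\pm q^{\sum_{l<k}H_{il}}$ times a product of
$q$-integers. So it is enough to show that $H_{il}=0$ for $l<k$.

Let $k>1$. The vector $u_+$ is not killed by $\partial_{ik}$, and $v'_+$
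lies in the image of $x_{i+1,k}$. Let $j\in\{i,i+1\}$, and consider the
corresponding vector $u_+$ or $v'_+$.
\begin{itemize}
\item The letter $j$ cannot be an even letter of $\A$, because then all its
copies would lie in row $1$.
\item If $j$ is an even letter of $\B$, then all its copies lie in row $n$.
So $D_{jl}=-1$ for $l<k$.
\item If $j$ is odd, then $(D_{j1},\dots,D_{jn})=(1,\dots,1,0,\dots,0)$
and $D_{jk}=1$. So $D_{jl}=1$ for $l<k$.
\end{itemize}
Thus $p_jD_{jl}=-1$ for both letters and all $l<k$, which gives
$H_{il}=0$.

For $E_i$, use the lowest basis vectors $v_-\in N$ and $u'_-\in M'$. With
$U^+$ and $U^-$ interchanged, the same argument reduces the problem to the
coefficient of $u'_-\otimes v'$ in $E_i(u\otimes v_-)$. If the term $k<n$
contributes to it, then the same three cases give $p_jD_{jl}=-1$ for all
$l>k$. So the power of $q$ is again trivial. \qed

\begin{thm}\label{global}
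The module $L_q(\lambda)$ has a bar involution which commutes with all
$E_i,F_i$ and fixes a highest weight vector. For $T\in\SST(\lambda)$, the
vector $G(T)$ is the unique bar invariant element of
$L_R(\lambda)\cap\cL(\lambda)$ congruent to $v_T$ modulo $q\cL(\lambda)$.
Thus $\{G(T)\}$ is a global basis of $L_q(\lambda)$.
\end{thm}
\pf The involution $\psi$ preserves the relations in
\eqref{presentation}. So it descends to $L_q(\lambda)$, where it fixes
every $G(T)$. One of these spans the highest weight space. The commutation
with $E_i$ and $F_i$ is Lemma \ref{bar}. Finally,
$L_R(\lambda)\cap\cL(\lambda)=\bigoplus_T\Z[q]G(T)$, and the bar invariant
elements of $\Z[q]$ are the constants. This gives uniqueness. \qed

\subsection{RSK correspondence and Littlewood-Richardson rule}
Let $B(\lambda)$ be the crystal of $V(\lambda)$. Suppose that $n=n'+n''$,
$\mu\in\Z_+^{n'}$ and $\nu\in\Z_+^{n''}$. Let $\hat c^\lambda_{\mu\nu}$ be
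the multiplicity of $L_{n'}(\mu)\otimes L_{n''}(\nu)$ in $L_n(\lambda)$.
The tensor product of two crystals of tableaux is defined by stacking their
rows and applying Definition \ref{rule}. The next result lifts the
decompositions in \cite[Theorems 4.1 and 4.7]{K08}. We do not claim that
the bijections coincide with the insertion algorithms given there.

\begin{thm}\label{LR}\mbox{}
\begin{itemize}
\item[(1)] As a crystal for $\gl_I$ and $\gl_n$, the set of configurations
is isomorphic to $\bigsqcup_\lambda\SST(\lambda)\times B(\lambda)$.
\item[(2)] $\SST(\mu)\otimes\SST(\nu)\simeq\bigsqcup_\lambda
\SST(\lambda)^{\sqcup\,\hat c^\lambda_{\mu\nu}}$.
\item[(3)] The module $L_R(\mu)\otimes_RL_R(\nu)$ has a descending
filtration, stable under the generators of $U_q(\gl_I)$ and finite on each
weight space. Its successive quotients are the modules
$L_R(\lambda)^{\oplus\hat c^\lambda_{\mu\nu}}$, one for each $\lambda$.
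\end{itemize}
\end{thm}
\pf The $\gl_n$-component with highest element $\m(T)$ is isomorphic to
$B(\lambda)$ in a unique way, and the two crystal structures commute. This
gives (1). The left side of (2) consists of the configurations with
${\rm sh}(\m)=(\mu,\nu)$ and $\varepsilon_k(\m)=0$ for $k\ne n'$. The
crystal $B(\lambda)$ has $\hat c^\lambda_{\mu\nu}$ elements with these
properties. So (2) follows from (1).

The tensor product in (3) is the quotient of $\F_{R,(\mu,\nu)}$ by the
images of the $f_k^{(r)}$ with $k\neq n'$. By Lemma \ref{image}, it has as
a basis the $G(\m)$ for the configurations just described. List the
$\lambda\in\Z_+^n$ with $\lambda\ge(\mu,\nu)$ as $\lambda^1,\lambda^2,\dots$
so that $\lambda^r<\lambda^s$ implies $r<s$. This is possible because each
$\lambda$ dominates only finitely many elements of $\Z_+^n$. Let $Z_r$ be
the image of $\F_{R,(\mu,\nu)}\cap\sum_{s\ge r}\F[\ge\lambda^s]$. It is
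stable under the generators by Lemma \ref{commute}. By (B4),
\[
(\F_R\cap\F[\ge\lambda])/(\F_R\cap\F[>\lambda])\simeq
L_R(\lambda)\otimes_RV(\lambda)_R,
\]
compatibly with both actions and with the global bases. Hence $Z_r/Z_{r+1}$
is the tensor product of $L_R(\lambda^r)$ with a free $R$-module of rank
$\hat c^{\lambda^r}_{\mu\nu}$. \qed

\subsection{Uniqueness}
The usual proof of uniqueness requires a connected crystal, which we do not
have. We compare traces instead.

\begin{thm}\label{unique}
Let $(\cL',\cB')$ be any crystal base of $L_q(\lambda)$.
\begin{itemize}
\item[(1)] $\cB'$ is connected if and only if $\SST(\lambda)$ is.
\item[(2)] Suppose that each connected component of $\SST(\lambda)$ has an
element whose weight occurs only once in that component. Then
$\cB'\simeq\SST(\lambda)$.
\end{itemize}
\end{thm}
\pf Define the \emph{profile} of a crystal element $b$ to be its weight
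together with the set of words $X$ in the $\tE_i,\tF_i$ such that $Xb\ne0$.
The profile of $b$ determines that of $Xb$. So the profiles form a colored
graph, and each component of a crystal maps onto a component of this graph.
Call a component \emph{rigid} if this map is injective. It is then an
isomorphism.

A component containing an element $b_0$ of unique weight is rigid. Indeed,
let $b$ and $b'$ lie in it and have the same profile, and choose $Y$ with
$Yb=b_0$. Then $Yb'$ has the weight of $b_0$. So $Yb'=b_0$, and $b'=b$.
\vskip 2mm

\noindent\textsc{Step 1.} Each profile $\tau$ occurs equally often in
$\cB(\lambda)$ and in $\cB'$. To see this, let $X^*$ be the word $X$
reversed, with $\tE_i$ and $\tF_i$ interchanged. In either crystal base,
$(X^*X)^2$ acts modulo $q$ as the diagonal projection onto the span of the
$b$ with $Xb\neq0$.

Consider the weight space of $L_q(\lambda)$ to which $\tau$ belongs. It is
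finite dimensional, so finitely many words distinguish all profiles of
this weight in the two crystals. Taking a product of factors $(X^*X)^2$
and $1-(X^*X)^2$, we obtain an operator $P_\tau$ on this weight space. It
preserves both lattices. In both, it reduces to the projection onto the
span of the elements of profile $\tau$. The value of ${\rm tr}\,P_\tau$ at
$q=0$ is therefore the number $N_\tau$ of these elements in either
crystal.

In particular, the highest weight elements have the same profile. Their
components are rigid, and hence isomorphic. The two crystals have the same
finite weight multiplicities, so (1) follows.\vskip 2mm

\noindent\textsc{Step 2.} Under the hypothesis of (2), all components of
$\cB(\lambda)$ are rigid. Let $X$ be a word which takes a profile $\tau$ to
itself. Then $Xb=\pm b$ for every $b\in\cB(\lambda)$ of profile $\tau$. By
the last assertion of Proposition \ref{fock}, the sign is the same for all
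these $b$. So ${\rm tr}(XP_\tau)$ has the value $\pm N_\tau$ at $q=0$.

In $\cB'$, the word $X$ permutes the $N_\tau$ elements of profile $\tau$ up
to sign. Its trace can be $\pm N_\tau$ only if it fixes each of them up to
sign. Hence all components of $\cB'$ are rigid. Both crystals are thus
disjoint unions of components of the graph of profiles. By Step 1, the
multiplicities agree. \qed

\begin{rem}{\rm
We do not know whether the hypothesis of (2) holds for all $\A$ and $\B$.
We verify it below for the two cases considered in \cite[Section 5]{K08}.}
\end{rem}

\section{Representations of infinite dimensional Lie superalgebras}
\subsection{Fock space representations}
Let $I=\Z$. If all letters are even, then $\F_\C$ is the Fock space of
\cite{KR} for $\widehat\gl_\infty$. If $p_i=(-1)^{i+1}$, and the letter $i$
is identified with $i/2\in\frac12\Z$, then $\F_\C$ is the Fock space of
\cite{CW} for $\widehat\gl_{\infty|\infty}$. (Reversing all parities does
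not change the Lie superalgebra.)

On finitary matrices, the central extension amounts to the normal
ordering, which replaces $D_i$ by $D_i+np_i$ for $i\le0$. Making the same
shift in $U_q(\gl_I)$ gives $U_q(\widehat\gl_\infty)$ and
$U_q(\widehat\gl_{\infty|\infty})$ at the corresponding level. So
$L_\lambda$ is the module denoted by $L^0(\Lambda(\lambda))$ or
$L(\Lambda(\lambda))$ in \cite{K08}. There the alphabet $\B$ is given the
opposite order. The two sets of tableaux are in weight preserving bijection
by \cite[Proposition 2.11]{K08}. Thus Theorems \ref{basis}, \ref{crystal}
and \ref{global} lift the character formulas
\cite[Theorems 5.2 and 5.7]{K08}.

Call a tableau a \emph{source} if it is killed by all $\tE_i$. Since
$\tE_i$ lowers the energy, every tableau can be raised to a source.

\subsection{Connected components for $\widehat\gl_{\infty|\infty}$}
A \emph{walk of shape} $\lambda$ is a pair $(u,v)$ of words in
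$\{1,\dots,n\}$ with the following property. Start from $(0,\dots,0)$.
Subtract $1$ from the $k$th coordinate for each successive entry $k$ of
$u$, and then add $1$ for each successive entry of $v$. The resulting path
must stay in $\Z_+^n$ and end at $\lambda$.

A walk is \emph{reducible} if $v$ has a first entry $k$, and $u$ has a
strictly decreasing suffix which begins with $n,n-1,\dots,k$. Otherwise it
is \emph{reduced}. Such a suffix is unique, since it starts at the last $n$
in $u$. The \emph{reduction} of a reducible walk deletes $k$ from this
suffix and from the beginning of $v$.

\begin{thm}\label{supercomp}
For $\widehat\gl_{\infty|\infty}$, each component of $\SST(\lambda)$ has
exactly one source, and the components are in bijection with the reduced
walks of shape $\lambda$. There is one component if $n=1$, and there are
infinitely many if $n\geq2$.
\end{thm}
\pf For a tableau $T$, let $w_i$ list the rows which contain the letter
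$i$, with multiplicity, in the following order:
\[
\begin{array}{c|cc}
&p_i=1&p_i=-1\\ \hline
i>0&\text{weakly decreasing}&\text{strictly increasing}\\
i\le0&\text{weakly increasing}&\text{strictly decreasing}
\end{array}
\]
Put $u=\cdots w_{-1}w_0$ and $v=w_1w_2\cdots$. By Lemma \ref{chain},
tableaux correspond bijectively to walks $(u,v)$ equipped with a
factorization into words $w_i$ ordered in this way. The method of
separating a tableau into a standard object and a factorization follows
the treatment of polynomial modules in \cite{K09}.

All nodes have type (c) or (d). For $i>0$, Definition \ref{rule} says that
$\tE_i$ transfers the first entry of $w_{i+1}$ to the end of $w_i$,
provided $w_i$ keeps its prescribed order. Otherwise it gives $0$. For
$i<0$, it transfers the last entry of $w_i$ to the beginning of $w_{i+1}$,
under the same proviso for $w_{i+1}$. So these operators preserve the walk.

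Each walk therefore has exactly one factorization killed by all $\tE_i$
with $i\neq0$. It is the \emph{greedy} one, in which $w_1,w_2,\dots$ and
$w_0,w_{-1},\dots$ are successively taken as long as possible.

For the node $0$, a row is inactive exactly when it contains the letter
$0$ but not the letter $1$. So $\tE_0T\neq0$ if and only if, for some $k$,
the word $w_1$ begins with $k$ and $w_0$ begins with $n,n-1,\dots,k$. In
that case the walk of $T$ is reducible, and the walk of $\tE_0T$ is its
reduction. Conversely, the greedy factorization of a reducible walk is not
killed by $\tE_0$.

It follows that the sources are the greedy factorizations of the reduced
walks. It also follows that the reduced walk obtained from $T$ by repeated
reduction is constant on each component. So two different sources lie in
different components, which proves the first assertion.

If $n=1$, a walk is reduced if and only if $u$ or $v$ is empty. There is
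exactly one such walk of each shape. Let $n\ge2$, and let $d$ be large.
Take for $u$ the word $n,n-1,\dots,1$ repeated $d$ times, followed by $n$.
It can be completed to a walk of shape $\lambda$ by a word $v$ beginning
with $1$. This walk is reduced, and $d$ is arbitrary. \qed

\begin{ex}{\rm
Let $n=2$ and $\lambda=(0,0)$. The two shortest reduced walks are the
empty walk and $(212,122)$. The second gives the source
\[
T^+=\begin{array}{cc}&1\\2&3\end{array},\qquad
T^-=\begin{array}{cc}&-1\\0&-2\end{array},
\]
where $\B$ is ordered by $0<-1<-2<\cdots$.}
\end{ex}

\subsection{Connected components for $\widehat\gl_{\infty}$}
Let $\mu$ and $\nu$ be partitions with at most $n$ parts. Let
$c^\lambda(\mu,\nu)$ be the multiplicity of $L_n(\lambda)$ in
$L_n(\mu)\otimes L_n(\nu)^*$, and put $c^\lambda(\mu,\nu)=0$ if $\mu$ or
$\nu$ is not a partition. Let $\dot\mu$ be obtained from $\mu$ by
subtracting $1$ from its first part. A tableau has \emph{content}
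$(\mu,\nu)$ if, for all $j\geq1$, it contains $\mu_j$ letters $j$ and
$\nu_j$ letters $1-j$.

\begin{thm}\label{evencomp}
For $\widehat\gl_\infty$, each component of $\SST(\lambda)$ has exactly
one source. The number of sources of content $(\mu,\nu)$ is
\[
c^\lambda(\mu,\nu)-c^\lambda(\dot\mu,\dot\nu).
\]
There is one component if $n=1$, and there are infinitely many if
$n\geq2$.
\end{thm}
\pf The nodes $i\neq0$ have type (a), and $\tF_0$ inserts the letters $0$
and $1$ in row $n$. For $i=\pm1$, this appends a $+$ to the right end of
the word in Definition \ref{rule}. For the other $i\ne0$, it leaves that
word unchanged. So $\tF_0$ is injective, never vanishes, and commutes with
$\tE_i$ for all $i\neq0$.

Remove the arrows of color $0$. What remains is a union of highest weight
crystals for $\gl_\B\oplus\gl_\A$, by the tensor product rule. Let $h(T)$
be the highest element of the one containing $T$. Then
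$h(\tF_0T)=\tF_0h(T)$. Let $\rho(T)$ be obtained from $h(T)$ by applying
$\tE_0$ as often as possible. Then $\rho$ is constant on the components of
$\SST(\lambda)$, and it fixes every source. So each component has only one
source.

By \cite[Proposition 3.20]{K08}, the generating function of $\SST(\lambda)$
is
\[
\sum_{\mu,\nu}c^\lambda(\mu,\nu)\,s_\mu(\mathbf x_\A)\,
s_\nu(\mathbf x_\B^{-1}).
\]
Hence there are $c^\lambda(\mu,\nu)$ tableaux of content $(\mu,\nu)$ with
$h(T)=T$. Those which are not sources are the images under $\tF_0$ of the
corresponding tableaux of content $(\dot\mu,\dot\nu)$. This proves the
formula, and for $n=1$ it gives a single source.

If $n\ge2$, no operator changes the number of letters of $\B$ in row $1$.
This number takes arbitrarily large values, since $T^-$ may have shape
$(d^n)$ for any large $d$. So there are infinitely many components. \qed

\begin{cor}\label{final}
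Let $\lambda\in\Z_+^n$, and consider $L_q(\lambda)$ as a module over
$U_q(\widehat\gl_{\infty|\infty})$ or $U_q(\widehat\gl_\infty)$. It has a
crystal base, and the crystal of every crystal base is isomorphic to
$\SST(\lambda)$. It has a crystal base with connected crystal if and only
if $n=1$.
\end{cor}
\pf Existence is Theorem \ref{crystal}. By Theorems \ref{supercomp} and
\ref{evencomp}, each component has a unique source. This source is the
only element of least energy in its component, so its weight occurs there
only once. Theorem \ref{unique} (2) therefore applies. The last assertion
follows from the number of components. \qed

\end{document}
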